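\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
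\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Immediate blowup without symmetry]{Immediate blowup of finite-energy solutions to the multi-dimensional compressible Navier--Stokes equations with compactly supported density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper studies the short-time solvability, in inhomogeneous Sobolev spaces, of the Cauchy problem for the compressible Navier--Stokes equations in $\R^2$ and $\R^3$ with compactly supported density. The gas is either non-isentropic with \emph{zero heat conductivity} or \emph{isentropic}. For these two models, Li, Wang and Xin proved non-existence in one space dimension, under a sign condition on the initial velocity.

Without any symmetry or smallness of the velocity, we prove that:
(1) with zero heat conductivity, if the density and the pressure vanish at algebraic rates near one point of the outer vacuum boundary, then solutions \textbf{do not exist} for any positive time, provided the initial velocity is smooth, or is expanding near that point, or more generally stays away from one explicit inward profile;
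(2) with \emph{no condition on the vacuum boundary or on the sign of the velocity}, the dilations of any given data admit \textbf{no solution}, except possibly for a discrete set of dilation factors bounded away from zero; this holds with zero heat conductivity in $\R^2$ and $\R^3$, and for isentropic flows in $\R^2$;
(3) for isentropic flows in $\R^3$ the same holds under one explicit integral condition, whereas compatible centrally symmetric data always admit a solution.

Whether the discrete set in (2) is always empty is left open.
\end{abstract}

\keywords{compressible Navier--Stokes equations, vacuum, non-existence, Hopf's lemma, Lam\'e system, time analyticity}
\subjclass[2020]{35Q30, 76N10, 35A01, 35N10}

\maketitle

\section{Introduction and main results}

\subsection{Equations}
We consider a viscous polytropic gas which occupies a bounded part of $\R^n$, $n=2,3$, and is surrounded by vacuum. The compressible Navier--Stokes equations (CNS) for the density $\rho$, the velocity $u$ and the pressure $p$ are imposed in the whole space:
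\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&\rho(u_t+u\cdot\nabla u)+\nabla p=Lu,\\
&p_t+u\cdot\nabla p+\gamma p\dv u=\sigma(\gamma-1)Q(\nabla u),
\end{aligned}
\right.
\end{equation}
where
$$
Lu=\mu\Delta u+(\mu+\lambda)\nabla\dv u,\qquad
Q(\nabla u)=\frac{\mu}{2}|\nabla u+(\nabla u)^\intercal|^2+\lambda(\dv u)^2 .
$$
The constants satisfy $\gamma>1$, $\mu>0$ and $2\mu+n\lambda>0$. We write $\nu=2\mu+\lambda$.

The parameter $\sigma\in\{0,1\}$ selects the model. For $\sigma=1$, the last equation of \eqref{NS} is the balance of the internal energy $e$ of a gas with \emph{zero heat conductivity}, written for $p=(\gamma-1)\rho e$. For $\sigma=0$, it propagates the \emph{isentropic} law $p=\bar A\rho^\gamma$. In both cases, as long as the temperature or the entropy is finite,
\begin{equation}\label{state}
p=0\quad\text{wherever}\quad\rho=0 .
\end{equation}
The initial data
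\begin{equation}\label{initial}
(\rho,u,p)|_{t=0}=(\rho_0,u_0,p_0)
\end{equation}
are always assumed to be continuous and to satisfy \eqref{state} and
$$
\rho_0\ge0,\quad \supp\rho_0\ \text{is compact},\qquad p_0\ge0,\quad p_0\not\equiv0 .
$$

\begin{definition}\label{def-regular}
A \emph{regular solution} on $[0,T]$ is a solution of \eqref{NS}--\eqref{initial}, in the sense of distributions, such that $\rho,p\in C(\R^n\times[0,T])$ and
\begin{equation}\label{class}
u\in H^1(0,T;H^1(\R^n))\cap L^2(0,T;W^{2,4}(\R^n)).
\end{equation}
\end{definition}

In particular $u(t)\in L^2(\R^n)$, which is the meaning of ``finite energy'' in \cite{LWX}. The classical solutions in $C^1([0,T];H^m(\R^n))$, $m\ge3$, studied in \cite{Xin,LWX} are regular solutions.

\subsection{Literature review}
Away from vacuum, the CNS is locally well-posed, and globally well-posed near a constant state; see Nash \cite{Nash} and Matsumura and Nishida \cite{MN}. In the presence of vacuum, Cho and Kim \cite{CK1,CK2} constructed local solutions under compatibility conditions. Huang, Li and Xin \cite{HLX} obtained global isentropic solutions with small energy. In these works the velocity belongs to \emph{homogeneous} Sobolev spaces.

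In \emph{inhomogeneous} spaces, Xin \cite{Xin} proved that a non-trivial solution with compactly supported density and zero heat conductivity cannot belong to $C^1([0,\infty);H^m)$. His proof shows that the velocity vanishes in the exterior vacuum, and then uses the virial identity. The result was extended to heat-conductive flows by Cho and Jin \cite{CJ}, to rapidly decaying solutions by Rozanova \cite{Roz}, to radial isentropic flows in $\R^2$ by Luo and Xin \cite{LuoXin}, and to isolated mass groups by Xin and Yan \cite{XY}. These theorems bound the life span from above. They do not say whether it is positive.

That question was raised by Li, Wang and Xin \cite{LWX}. With positive heat conductivity and finite entropy, they proved non-existence for any short time in all dimensions. For the two models in \eqref{NS}, they proved it for $n=1$, when the initial velocity is expanding near an end point of the support. Liu and Yuan \cite{LY} treated the vacuum free boundary problem for one-dimensional and spherically symmetric flows. They observed that bounds on the entropy force both the velocity and its normal derivative to vanish on the boundary. They then excluded this by Hopf's lemma for a parabolic operator with a degenerate time derivative. See also \cite{LWZ} for a two-phase model, and Li and Xin \cite{LX1,LX2,LX3} for vacuum at the far field.

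\emph{To our knowledge, the question of \cite{LWX} has remained open for \eqref{NS} in two and three dimensions without symmetry.} The obstacle is that the momentum equation is then a system, for which there is no maximum principle.

We follow the idea of \cite{LWX,LY}: the vacuum makes the problem overdetermined, while a Hopf-type lemma shows that the extra boundary condition cannot hold. We carry this out for the Lam\'e system in two ways. The first is local. We move Hopf's barrier to the adjoint equation, where it only has to be close to a scalar profile in a thin boundary layer. The second is global. We show that the extra condition is analytic in time and in the size of the gas cloud. It can therefore be tested on a linear problem as $t\to\infty$, where the positivity of the pressure rules it out.

Several tools are borrowed. The weighted estimates are of Agmon type \cite{Agmon}. Testing a Laplace transform against special solutions with a large parameter is familiar from the enclosure method in inverse problems \cite{Ikehata}. The Lagrangian fixed point argument is in the spirit of \cite{Danchin}, with the a priori estimates of \cite{CK1} and the use of Cauchy's estimate from \cite{EH}. Time analyticity is obtained by Angenent's parameter trick \cite{Angenent}. For flows without vacuum, it was proved by Hoff and Tsyganov \cite{HT}.

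\subsection{Main results}
Let $V$ be the unbounded component of $\R^n\setminus\supp\rho_0$. Set $\Omega=\R^n\setminus\overline V$ and $d(x)=\operatorname{dist}(x,V)$. The first theorem uses the data near a single point $x_0\in\partial V$. We assume that
\begin{equation}\label{H1}
\text{near $x_0$, the set $V$ is the region on one side of a $C^2$ hypersurface,}
\end{equation}
and that, for some positive constants $a,\delta,c,k$,
\begin{equation}\label{H2}
\lim_{\Omega\ni x\to x_0}\frac{\rho_0(x)}{d(x)^\delta}=a,\qquad p_0\ge c\,d^k\quad\text{near } x_0 .
\end{equation}
If the initial entropy is bounded from below, the second condition holds with $k=\gamma\delta$.

Let $\vn$ be the unit normal at $x_0$ pointing into $V$. For $x\in\Omega$ near $x_0$, define
\begin{equation}\label{def-U}
U(x)=\frac1\nu\int_0^{\tau(x)}p_0(x+\tau\vn)\,d\tau,
\end{equation}
where $\tau(x)$ is the first $\tau>0$ with $x+\tau\vn\in\partial V$.

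\begin{theorem}\label{thm-hopf}
In the case of zero heat conductivity ($\sigma=1$) and $n=2,3$, assume \eqref{H1} and \eqref{H2}. Suppose that
\begin{equation}\label{H3}
\liminf_{\Omega\ni x\to x_0}\frac{|(u_0+U\vn)\cdot\ve|}{|u_0|+U}>0,
\end{equation}
where $\ve$ is either $\vn$ or a unit tangent vector at $x_0$. Then \eqref{NS}--\eqref{initial} has no regular solution on $[0,T]$ for any $T>0$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\sigma=1$, and assume \eqref{H1} and \eqref{H2}. There is no regular solution for any positive time in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $u_0\cdot\vn\ge c'|u_0|$ near $x_0$ for some $c'>0$;
\item $u_0\in C^\infty(\R^n)$;
\item $p_0=d^k(b+o(1))$ and $u_0=d^j(\mathbf w+o(1))$ as $\Omega\ni x\to x_0$, with $b>0$ and $\mathbf w\ne0$, unless $j=k+1$ and $\mathbf w=-\frac{b}{\nu(k+1)}\vn$.
\end{enumerate}
\end{corollary}

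\begin{remark}\label{rem-sharp}
Case (i) is the counterpart, without symmetry, of the expansion condition in \cite{LWX,LY}. Cases (ii) and (iii) also cover contracting and tangential velocities.

The profile $u_0=-U\vn$ excluded by \eqref{H3} cannot be ruled out by an argument that is local near $x_0$. Indeed, let $\rho_0$ and $p_0$ depend only on $x_n$ and vanish for $x_n\le0$. Let $u_0=(0,\dots,0,U)$ with $U=\nu^{-1}\int_0^{x_n}p_0$. Then the flow map $x+tu_0(x)$, with density $\rho_0/J$ and pressure $p_0/J$ along it, where $J=1+tp_0/\nu$, gives an exact solution of \eqref{NS}--\eqref{state} with $\sigma=1$. This solution is at rest in the vacuum.
\end{remark}

The second theorem makes no assumption on the vacuum boundary, on the rate of vanishing, or on the direction of the velocity. For $R>0$, consider the dilated data
\begin{equation}\label{dilation}
\big(\rho_0(x/R),\ R\,u_0(x/R),\ p_0(x/R)\big).
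\end{equation}
The dilation changes the size of the cloud. It keeps the values of the density, the pressure, the entropy and the velocity gradient. We use the compatibility condition
\begin{equation}\label{compat}
u_0\in H^1\cap W^{2,4},\quad p_0\in W^{1,4},\quad Lu_0-\nabla p_0=\rho_0g\ \text{ with }\sqrt{\rho_0}\,g\in L^2,
\end{equation}
which is invariant under \eqref{dilation}.

\begin{theorem}\label{thm-dil}
Assume \eqref{compat} and one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\sigma=1$ and $n=2$ or $3$;
\item $\sigma=0$ and $n=2$;
\item $\sigma=0$, $n=3$, and $\int\rho_0\,(u_0-\nu^{-1}\nabla\Delta^{-1}p_0)\,dx\ne0$, where $\Delta^{-1}$ is the Newtonian potential.
\end{enumerate}
Then, for every $R_0>0$, there are at most finitely many $R\in(0,R_0]$ for which the data \eqref{dilation} admit a regular solution on some time interval. In particular, for all sufficiently small $R$ there is no regular solution for any positive time.
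\end{theorem}

\begin{remark}
If the data \eqref{dilation} admit a solution in $C^1([0,T];H^m)$, $m\ge3$, for one value of $R$, then the momentum equation at $t=0$ gives \eqref{compat}. Hence, in the class of \cite{Xin,LWX}, cases (a) and (b) apply to \emph{all} data with compactly supported density and $p_0\not\equiv0$.
\end{remark}

Some condition is needed in case (c), as the last theorem shows.

\begin{theorem}\label{thm-exist}
In the isentropic case ($\sigma=0$) with $n=3$, assume \eqref{compat}. If $\rho_0,p_0$ are even and $u_0$ is odd under $x\mapsto-x$, then \eqref{NS}--\eqref{initial} has a regular solution for a short time.
\end{theorem}

We do not know whether the exceptional set in Theorem \ref{thm-dil} is always empty. By Theorem \ref{thm-hopf}, it is empty in case (a) whenever \eqref{H1}, \eqref{H2} and \eqref{H3} hold at one point, since these conditions are invariant under \eqref{dilation}.

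Section \ref{sect-hopf} establishes Hopf's lemma for the degenerate parabolic Lam\'e system. Theorem \ref{thm-hopf} and Corollary \ref{cor} are deduced in Section \ref{sect-proof-1}. Sections \ref{sect-proof-2} and \ref{sect-proof-3} contain the proofs of Theorems \ref{thm-dil} and \ref{thm-exist}.

\section{The adjoint barrier and Hopf's lemma}\label{sect-hopf}

For a matrix $G$, set $\TT(G)=\mu G+(\mu+\lambda)(\operatorname{tr}G)\II$. Then $Lv=\dv\TT(\nabla v)$. Since $\mu+\lambda>0$, we have $\TT(G):G\ge\mu|G|^2$.

\begin{proposition}[Hopf's lemma]\label{prop-hopf}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3}, and let $B$ be a ball centered at $x_0$. Suppose that $v\in H^1(0,T;H^1(B))\cap L^2(0,T;W^{1,\infty}(B))$ solves
\begin{equation}\label{eq-v}
\rho_0v_t-Lv+\nabla p_0=\dv\cN,\qquad v|_{t=0}=u_0,
\end{equation}
in $B\times(0,T)$, where, for some constant $K$,
\begin{equation}\label{N-bound}
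|\cN|\le K(|\nabla v|+p_0)\int_0^t|\nabla v|\,dt'+K\int_0^t|\nabla v|^2\,dt' .
\end{equation}
Then $v$ does not vanish identically in $(V\cap B)\times(0,T)$.
\end{proposition}

The equation \eqref{eq-v} holds across $\partial V$. Thus $v=0$ in $V$ would mean that both $v$ and its normal derivative vanish on $\partial V$. In the rest of this section we assume that $v=0$ in $(V\cap B)\times(0,T)$, and derive a contradiction.

\subsection*{Notation}
Take $x_0=0$ and $\vn=(0,\dots,0,-1)$. Near $0$ we have $\Omega=\{x_n>\varphi(x')\}$, where $\varphi\in C^2$, $\varphi(0)=0$ and $\nabla\varphi(0)=0$. In this section $d$ denotes $x_n-\varphi(x')$. Its ratio to the distance function tends to $1$ at the origin, so \eqref{H2} remains valid. Note that $\nu\,\partial_{x_n}U=p_0$, and $U=0$ on $\{d=0\}$.

By \eqref{H3} and continuity, $(u_0+U\vn)\cdot\ve$ has a constant sign in $\Omega$ near $0$. After replacing $\ve$ by $-\ve$ if necessary, there is $c_0>0$ such that
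\begin{equation}\label{sign}
(u_0+U\vn)\cdot\ve\ge c_0(|u_0|+U)\quad\text{in $\Omega$ near $0$}.
\end{equation}

Let $\vartheta\in(0,1/4)$ be a small number, to be fixed at the end. Write $D_r=\{|x'|<r,\ |d|<r\}$. Choose $r$ so small that $\overline{D_{2r}}\subset B$, that all the properties above hold in $D_{2r}$, and that $|\rho_0-ad_+^\delta|\le\vartheta ad_+^\delta$ there. After decreasing $r$ and cutting off $\varphi$ outside $\{|x'|<2r\}$, we may also assume that $\varphi\in C^2_c(\R^{n-1})$ and $|\nabla\varphi|\le\vartheta$. Define $\bar\rho=\rho_0$ in $D_{2r}$ and $\bar\rho=ad_+^\delta$ elsewhere. Then
\begin{equation}\label{rhobar}
|\bar\rho-ad_+^\delta|\le\vartheta\,ad_+^\delta,\qquad|\nabla d+\vn|\le\vartheta\qquad\text{in }\R^n .
\end{equation}

The thickness $h$ of the boundary layer will tend to $0$ with $\vartheta$ and $r$ fixed. The corresponding inverse time scale is
$$\Lambda=h^{-\delta-2}.$$
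The constants $C$, and those in $O(\cdot)$, depend only on $n,\mu,\lambda,a,\delta,k$. The constants $C_r$, and those in $O_r(\cdot)$, may also depend on $\vartheta$, $r$, the data and the solution, but not on $h$.

\begin{lemma}\label{lem-coercive}
There are $c_1,C_1>0$, depending only on $n,\mu,\lambda,a$, with the following property. If $\omega$ is bounded and Lipschitz, $f\in H^1$, and $\omega f=0$ in $\{d<-h\}$, then
\begin{equation*}
\int\TT(\nabla f):\nabla(\omega^2f)+\frac\Lambda2\int\bar\rho\,\omega^2|f|^2
\ge c_1\int\omega^2\big(|\nabla f|^2+h^{-2}|f|^2\big)-C_1\int|\nabla\omega|^2|f|^2 .
\end{equation*}
\end{lemma}

\begin{proof}
By Young's inequality, the first integral is at least $\frac\mu2\int\omega^2|\nabla f|^2-C\int|\nabla\omega|^2|f|^2$. Poincar\'e's inequality in $x_n$ gives $\int_{\{|d|<h\}}|\omega f|^2\le2h^2\int|\nabla(\omega f)|^2$. On $\{d\ge h\}$, \eqref{rhobar} gives $\Lambda\bar\rho\ge\frac a2h^{-2}$. These three facts imply the lemma.
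\end{proof}

Fix $\beta\in(0,1/2]$ with $32\beta^2C_1\le c_1$, and an integer $N\ge2(\delta+k+4)$. Take $\psi\in C_c^\infty(\{|x'|<r\})$ with $0\le\psi\le1$ and $\psi=1$ for $|x'|\le r/2$. Take $\chi\in C_c^\infty(D_{2r})$ with $0\le\chi\le1$ and $\chi=1$ on $D_r$. Set
$$
\zeta(x')=(\psi(x')+\sqrt h)^N,\qquad w=\zeta e^{-\beta d/h}.
$$
Then
\begin{equation}\label{zeta}
|\nabla\zeta|\le C_rh^{-1/2}\zeta,\qquad|\nabla^2\zeta|\le C_rh^{-1}\zeta,\qquad\psi^N\le\zeta\le2^N(\psi^N+h^{N/2}).
\end{equation}
At a point of $\{d\ge0\}\setminus D_r$, either $\psi=0$ or $d\ge r$. Therefore
\begin{equation}\label{w-small}
w\le C_rh^{N/2}\quad\text{on }\{d\ge0\}\cap\supp\nabla\chi .
\end{equation}

Put $\nu_{\ve}=\nu$ if $\ve=\pm\vn$, and $\nu_{\ve}=\mu$ if $\ve$ is tangential. In both cases
\begin{equation}\label{eigen}
\mu\ve+(\mu+\lambda)(\ve\cdot\vn)\vn=\nu_{\ve}\ve .
\end{equation}
Let $A\in C^2([-1,\infty))$ solve
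\begin{equation}\label{def-A}
\nu_{\ve}A''=a\,y_+^\delta A,\qquad A(0)=1,\qquad A(\infty)=0 .
\end{equation}
For $y>0$, $A$ is a multiple of $\sqrt y\,K_{1/(\delta+2)}\big(\frac{2\sqrt{a/\nu_{\ve}}}{\delta+2}y^{1+\delta/2}\big)$, where $K_\alpha$ is the modified Bessel function. For $y\le0$, it is affine. The function $A$ is positive and decreasing, and $|A|+|A'|+|A''|\le Ce^{-y}$.

\begin{lemma}[Adjoint barrier]\label{lem-barrier}
For small $h$ there is $\Phi\in H^2_{\rm loc}(\{d>-h\})$ such that
\begin{equation}\label{adjoint}
\Lambda\rho_0\Phi-L\Phi=0\quad\text{in }D_{2r}\cap\{d>-h\},
\end{equation}
and such that $\Psi:=\Phi-\zeta A(d/h)\ve$ satisfies
\begin{equation}\label{Psi}
|\Psi|+h|\nabla\Psi|\le C\vartheta w\quad\text{in }\{d\ge0\}.
\end{equation}
In particular, $|\Phi|+h|\nabla\Phi|\le Cw$ in $\{d\ge0\}$.
\end{lemma}

\begin{proof}
Let $\Phi_0=\zeta A(d/h)\ve$. By \eqref{zeta},
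$$
L\Phi_0=h^{-2}\zeta A''(d/h)\big(\mu|\nabla d|^2\ve+(\mu+\lambda)(\ve\cdot\nabla d)\nabla d\big)+O_r\big(h^{-3/2}\zeta e^{-d/h}\big).
$$
Set $f=(L\Phi_0-\Lambda\bar\rho\,\Phi_0)\mathbf 1_{D_{2r}}$ and $\tilde w=\zeta e^{-2\beta d/h}$. For small $h$, \eqref{rhobar}, \eqref{eigen} and \eqref{def-A} give
\begin{equation}\label{f-bound}
|f|\le C\vartheta h^{-2}\tilde w\quad\text{in }\{d>-h\}.
\end{equation}
By Lemma \ref{lem-coercive} with $\omega=1$ and the Lax--Milgram theorem, there is $\Psi\in H^1_0(\{d>-h\})$, with $\sqrt{\bar\rho}\,\Psi\in L^2$, such that $\Lambda\bar\rho\,\Psi-L\Psi=f$. Then $\Phi=\Phi_0+\Psi$ satisfies \eqref{adjoint}.

Fix $\bar x$ with $d(\bar x)\ge0$. For small $h$ we have $|\nabla\log\tilde w|\le3\beta/h$, so $\tilde w(x)\le\tilde w(\bar x)e^{3\beta|x-\bar x|/h}$. Test the equation for $\Psi$ with $\omega^2\Psi$, where $\omega=e^{-4\beta|x-\bar x|/h}$. Lemma \ref{lem-coercive}, the choice of $\beta$ and \eqref{f-bound} yield
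$$
\int\omega^2|\Psi|^2\le Ch^4\int\omega^2|f|^2\le C\vartheta^2h^n\tilde w(\bar x)^2 .
$$

The ball $B(\bar x,h/2)$ lies in $\{d>-h\}$. On $B(0,1/2)$, the function $\tilde\Psi(y)=\Psi(\bar x+hy)$ has $L^2$ norm at most $C\vartheta\tilde w(\bar x)$, and
$$
|L\tilde\Psi|\le C(1+d(\bar x)/h)^\delta|\tilde\Psi|+C\vartheta\tilde w(\bar x).
$$
Apply the interior $H^2$ estimate for $L$, and then the interior $W^{2,4}$ estimate. Since $H^2\subset L^\infty$ and $W^{2,4}\subset C^1$ for $n\le3$, we obtain
$$
|\Psi(\bar x)|+h|\nabla\Psi(\bar x)|\le C\vartheta(1+d(\bar x)/h)^{2\delta}\tilde w(\bar x)\le C\vartheta w(\bar x).
$$
This proves \eqref{Psi}.
\end{proof}

The error in \eqref{Psi} decays more slowly than $A$. To control it, we choose $h$ according to the data. For $0<\ell\le r$, let
$$
M(\ell)=\int_{\{0<d<\ell\}}\psi^N\rho_0(|u_0|+U)\,dx .
$$
By \eqref{H2}, $M(\ell)\ge C_r^{-1}\ell^{\delta+k+2}$. Hence, by the choice of $N$,
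\begin{equation}\label{negligible}
h^{N/2-1}=o(M(h))\quad\text{as }h\to0 .
\end{equation}

\begin{lemma}\label{lem-scale}
There is a sequence $h\to0$ along which
\begin{equation}\label{tails}
\int\chi^2w\,\rho_0(|u_0|+U)\,dx+\frac1{\Lambda h}\int\chi^2w\,p_0\,dx\le CM(h).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varkappa=\delta+k+3$. The continuous function $\ell^{-\varkappa}M(\ell)$ tends to $\infty$ as $\ell\to0$. Its maximum points on $[\ell_0,r]$, as $\ell_0\to0$, give a sequence $h\to0$ such that
\begin{equation}\label{doubling}
M(\ell)\le(\ell/h)^\varkappa M(h)\quad\text{for }h\le\ell\le r .
\end{equation}

Let $h\le\ell\le r/2$. The function $U$ is non-decreasing in $x_n$, and $\rho_0\ge\frac a2\ell^\delta$ where $\ell<d<2\ell$. Therefore
\begin{equation}\label{p-mass}
\int_{\{0<d<\ell\}}\psi^Np_0\,dx=\nu\int\psi^NU(x',\varphi(x')+\ell)\,dx'\le C\ell^{-\delta-1}M(2\ell)\le C\Lambda h\,M(2\ell).
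\end{equation}

In \eqref{tails}, the region $\{d>r/2\}$ and the term $h^{N/2}$ in the upper bound for $\zeta$ contribute $O_r(h^{N/2})$. This is negligible by \eqref{negligible}. Split the remaining region into the layers $\{(i-1)h<d<\min(ih,r/2)\}$, $i\ge1$. By \eqref{doubling} and \eqref{p-mass}, the $i$-th layer contributes at most $Ce^{-\beta(i-1)}(2i)^\varkappa M(h)$. Summing over $i$ proves \eqref{tails}.
\end{proof}

From now on $h$ belongs to this sequence.

\begin{lemma}\label{lem-nonlinear}
After decreasing $T$, independently of $h$, one has
$$
\frac1h\int_0^T\!\!\int e^{-\Lambda t}\chi^2w\,|\cN|\,dx\,dt\le C_rh^{\delta+1}M(h).
$$
\end{lemma}

\begin{proof}
For fixed $x$, write $[f]^2=\int_0^Te^{-\Lambda t}|f(x,t)|^2dt$. By Young's convolution inequality and Fubini's theorem,
$$
\Big[\int_0^t|\nabla v|\,dt'\Big]\le\frac2\Lambda[\nabla v],\qquad
\int_0^Te^{-\Lambda t}\int_0^t|\nabla v|^2dt'\,dt\le\frac1\Lambda[\nabla v]^2 .
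$$
Set $E=[\nabla v]^2+\Lambda^{-1}p_0^2$. Then \eqref{N-bound} gives, pointwise in $x$,
\begin{equation}\label{N-two}
[\cN]^2\le CK^2(T+\Lambda^{-1})\|\nabla v\|^2_{L^2L^\infty}E,\qquad
\int_0^Te^{-\Lambda t}|\cN|\,dt\le CK\Lambda^{-1}E .
\end{equation}

Let $\omega=\chi\sqrt w$. By \eqref{zeta} and \eqref{w-small}, for small $h$,
$$
|\nabla\omega|^2\le2\beta^2h^{-2}\omega^2+C_rh^{N/2}\quad\text{in }\{d\ge0\}.
$$
Testing \eqref{eq-v} with $e^{-\Lambda t}\omega^2v$ gives
\begin{align*}
&\int_0^Te^{-\Lambda t}\Big(\int\TT(\nabla v):\nabla(\omega^2v)+\frac\Lambda2\int\rho_0\omega^2|v|^2\Big)dt\\
&\qquad\le\frac12\int\rho_0\omega^2|u_0|^2+\int_0^T\!\!\int e^{-\Lambda t}(p_0\II-\cN):\nabla(\omega^2v).
\end{align*}
Since $\omega v=0$ in $\{d<0\}$, Lemma \ref{lem-coercive} applies. With Young's inequality, it yields
$$
\int\omega^2E\le C\int\omega^2\big(\rho_0|u_0|^2+\Lambda^{-1}p_0^2+[\cN]^2\big)+C_rh^{N/2}.
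$$
For small $T$ and $h$, the term $[\cN]^2$ is absorbed by means of the first inequality in \eqref{N-two}. As $u_0$ and $p_0$ are bounded in $D_{2r}$, \eqref{tails} and \eqref{negligible} give $\int\omega^2E\le C_rM(h)$. The lemma now follows from the second inequality in \eqref{N-two}, because $(\Lambda h)^{-1}=h^{\delta+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-hopf}]
The functions $\rho_0,p_0,v,\cN$ vanish in $D_{2r}\cap\{d<0\}$. Hence we may test \eqref{eq-v} with $e^{-\Lambda t}\Theta$, where $\Theta=\chi^2\Phi$; a further cutoff near $\{d=-h\}$ changes no term. We get
\begin{align*}
&\int\rho_0u_0\cdot\Theta+\frac{1-e^{-\Lambda T}}{\Lambda}\int p_0\dv\Theta\\
&\qquad=e^{-\Lambda T}\int\rho_0v(T)\cdot\Theta+\int_0^T\!\!\int e^{-\Lambda t}\big(v\cdot(\Lambda\rho_0\Theta-L\Theta)+\cN:\nabla\Theta\big).
\end{align*}
The terms with $e^{-\Lambda T}$ are smaller than any power of $h$. By \eqref{w-small} and Lemma \ref{lem-barrier}, every term containing a derivative of $\chi$ is $O_r(h^{N/2-1})$. By \eqref{adjoint}, $\Lambda\rho_0\Theta-L\Theta$ consists only of such terms. The remaining part of the last integral is estimated by Lemma \ref{lem-nonlinear}. Therefore
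\begin{equation}\label{balance}
\int\chi^2\rho_0u_0\cdot\Phi+\frac1\Lambda\int\chi^2p_0\dv\Phi=o(M(h)).
\end{equation}

In $\{d\ge0\}$, \eqref{Psi}, \eqref{rhobar} and \eqref{zeta} give, for small $h$,
$$
\Phi=\zeta A(d/h)\ve+O(\vartheta w),\qquad
\dv\Phi=-(\ve\cdot\vn)h^{-1}\zeta A'(d/h)+O(\vartheta h^{-1}w).
$$
By \eqref{tails}, the two error terms contribute $O(\vartheta M(h))$ to \eqref{balance}.

Next use $p_0=\nu\partial_{x_n}U$ and integrate by parts in $x_n$. Since $\nu_{\ve}=\nu$ whenever $\ve\cdot\vn\neq0$, \eqref{def-A} gives
\begin{align*}
-\frac{\ve\cdot\vn}{\Lambda h}\int\chi^2p_0\,\zeta A'(d/h)
&=\frac{\nu\,\ve\cdot\vn}{\Lambda h^2}\int_{\{d>0\}}\chi^2U\zeta A''(d/h)+O_r(h^{N/2})\\
&=\int_{\{d>0\}}\chi^2ad^\delta\,\zeta A(d/h)\,U\vn\cdot\ve+O_r(h^{N/2}).
\end{align*}
By \eqref{rhobar} and \eqref{tails}, replacing $ad^\delta$ by $\rho_0$ costs $O(\vartheta M(h))$. Thus \eqref{balance} becomes
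$$
\int\chi^2\rho_0\,\zeta A(d/h)\,(u_0+U\vn)\cdot\ve\,dx\le C\vartheta M(h)+o(M(h)).
$$
By \eqref{sign}, the integrand is non-negative, and the layer $\{0<d<h\}$ alone contributes at least $c_0A(1)M(h)$. The constants $c_0$, $A(1)$ and $C$ do not depend on $\vartheta$. Choosing $\vartheta$ with $C\vartheta<c_0A(1)$ and letting $h\to0$, we reach a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm-hopf}}\label{sect-proof-1}

\subsection{Lagrangian formulation}
For later use, we insert a parameter $\eps>0$ in \eqref{NS}:
\begin{equation}\label{NS-eps}
\left\{
\begin{aligned}
&\rho_t+\eps\dv(\rho u)=0,\\
&\rho(u_t+\eps u\cdot\nabla u)+\nabla p=Lu,\\
&p_t+\eps(u\cdot\nabla p+\gamma p\dv u)=\eps\sigma(\gamma-1)Q(\nabla u).
\end{aligned}
\right.
\end{equation}
The original system is the case $\eps=1$. Regular solutions of \eqref{NS-eps} are defined as in Definition \ref{def-regular}.

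Given a regular solution, define the flow map by $\eta_t=\eps u(\eta,t)$, $\eta(x,0)=x$, and set $v=u\circ\eta$. Since $W^{2,4}\subset C^{1,1/4}$, each $\eta(\cdot,t)$ is a bi-Lipschitz $C^1$ diffeomorphism. Gr\"onwall's inequality gives $\nabla^2\eta\in L^\infty L^4$. Moreover $u\in L^\infty H^1$, and
$$
\|u\cdot\nabla u\|_{H^1}\le C\|u\|_{H^1}\|u\|_{W^{2,4}} .
$$
Hence $v_t=(u_t+\eps u\cdot\nabla u)\circ\eta\in L^2H^1$, and $v$ also belongs to the class \eqref{class}.

Write
\begin{equation}\label{def-Y}
\begin{gathered}
Y=\eps\int_0^t\nabla v\,dt',\qquad F=\nabla\eta=\II+Y,\qquad J=\det F,\\
H=\eps\sigma(\gamma-1)\int_0^tJ^\gamma Q(\nabla v\,F^{-1})\,dt' .
\end{gathered}
\end{equation}
Integrating the first and the last equation of \eqref{NS-eps} along the flow gives
\begin{equation}\label{rho-p}
\rho\circ\eta=\rho_0/J,\qquad p\circ\eta=J^{-\gamma}(p_0+H).
\end{equation}
In particular, by \eqref{state}, $\rho$ and $p$ have compact support. By the Piola identity, the momentum equation becomes
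\begin{equation}\label{NS-Lag}
\rho_0v_t-Lv+\nabla p_0=\dv\cN_\eps[v]\quad\text{in }\R^n\times(0,T),\qquad v|_{t=0}=u_0,
\end{equation}
where
\begin{equation}\label{def-N}
\cN_\eps[v]=\TT(\nabla v\,F^{-1})JF^{-\intercal}-\TT(\nabla v)-(J^{1-\gamma}F^{-\intercal}-\II)p_0-J^{1-\gamma}F^{-\intercal}H .
\end{equation}

\subsection{Behavior of $v$ in the vacuum}
The following observation is due to Xin \cite{Xin}.

\begin{lemma}\label{lem-vacuum}
If $\sigma=1$, every regular solution of \eqref{NS-eps} satisfies $v=0$ in $V\times[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{state} and \eqref{rho-p}, $H=0$ in $V\times[0,T]$. Hence $Q(\nabla u)=0$ in $\eta(V,t)$ for a.e.\ $t$. As $\mu>0$ and $2\mu+n\lambda>0$, this means $\nabla u+(\nabla u)^\intercal=0$ there. The set $\eta(V,t)$ is open and connected, so $u(\cdot,t)$ is affine on it. This set contains the exterior of a ball, and $u(\cdot,t)\in L^2$. Therefore $u(\cdot,t)=0$ on it.
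\end{proof}

\subsection{Proof of Theorem \ref{thm-hopf} by contradiction}
\begin{proof}[Proof of Theorem \ref{thm-hopf}]
Suppose that a regular solution exists, and take $\eps=1$ above. Decrease $T$ so that $|Y|\le1/2$. Then \eqref{def-N} gives
$$
|\cN_1[v]|\le K|Y|(|\nabla v|+p_0)+K\int_0^t|\nabla v|^2dt'
$$
for some constant $K$. Thus $v$ satisfies \eqref{eq-v} and \eqref{N-bound}. By Lemma \ref{lem-vacuum}, $v=0$ in $V\times[0,T]$. This contradicts Proposition \ref{prop-hopf}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (i), \eqref{H3} holds with $\ve=\vn$.

In case (ii), suppose that a solution exists. Then $u_0=0$ in $V$ by Lemma \ref{lem-vacuum}, so $u_0$ vanishes to infinite order on $\partial V$. By \eqref{H2}, $U$ is bounded from below by a positive multiple of $d^{k+1}$. Hence $u_0=o(U)$, and \eqref{H3} holds with $\ve=\vn$.

In case (iii), $U=\frac{b+o(1)}{\nu(k+1)}d^{k+1}$. Hence $(u_0+U\vn)/(|u_0|+U)$ has a limit at $x_0$, which is non-zero outside the stated exception. Its normal component or one of its tangential components gives \eqref{H3}.
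\end{proof}

\section{Proof of Theorem \ref{thm-dil}}\label{sect-proof-2}

In this section and the next, constants may depend on the data.

\subsection{Lagrangian formulation}
Let $(\rho^R,u^R,p^R)$ be a regular solution of \eqref{NS} with the data \eqref{dilation}, and let $\eps=R^2$. Then
\begin{equation}\label{rescale}
(\rho,u,p)(x,t)=(\rho^R,R^{-1}u^R,p^R)(Rx,\eps t)
\end{equation}
is a regular solution of \eqref{NS-eps} with the fixed data $(\rho_0,u_0,p_0)$. So we study \eqref{NS-Lag} as $\eps$ varies.

Define
$$
\fa(v,\phi)=\int\TT(\nabla v):\nabla\phi\,dx,\qquad\fm(v,\phi)=\int\rho_0\,v\cdot\phi\,dx,
$$
and let $\cH=\{v\in H^1_{\rm loc}(\R^n):\nabla v\in L^2\}$, with the inner product $\fa+\fm$. We use the following standard facts. By Poincar\'e's inequality, $\cH$ is a Hilbert space which embeds in $H^1(B)$ for each ball $B$. The sum of $C_c^\infty$ and the constant fields is dense in $\cH$. If $n=3$, each $v\in\cH$ has a unique constant $v(\infty)$ with $v-v(\infty)\in L^6$, and $v\mapsto v(\infty)$ is a bounded linear map.

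With a second parameter $s$, consider the problem
\begin{equation}\label{weak}
\fm(v_t,\phi)+s\,\fa(v,\phi)=s\int\big(p_0\II-\cN_{s\eps}[v]\big):\nabla\phi\,dx\quad\forall\phi\in\cH,\qquad v|_{t=0}=u_0 .
\end{equation}
This problem imposes neither \eqref{state} nor $v\in L^2$, and it will turn out to be well-posed. To record the conditions that were dropped, let $\eta=x+s\eps\int_0^tv\,dt'$ and $J=\det\nabla\eta$. Fix $\xi\in C_c^\infty(\R^n)$ equal to $1$ on an open ball containing $\supp\rho_0$ and the origin. Define
\begin{equation}\label{def-O}
\cO(t)=
\begin{cases}
\displaystyle\int v(x,t)\cdot\nabla\xi\,dx&\text{in case (a)},\\[3mm]
\displaystyle\int_0^t\!\!\int\big(\rho_0v_t\cdot\eta-2s\,p_0J^{1-\gamma}\big)\,dx\,dt'&\text{in case (b)},\\[3mm]
v(\infty,t)&\text{in case (c)}.
\end{cases}
\end{equation}
The parameter $s$ rescales time. If $v$ solves \eqref{weak} with the parameters $(\eps,1)$ and $s>0$, then $v(x,st)$ solves it with $(\eps,s)$, and $\cO(t)$ is replaced by $\cO(st)$.

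\begin{lemma}\label{lem-constraint}
The Lagrangian velocity of a regular solution of \eqref{NS-eps} solves \eqref{weak} with $s=1$, and satisfies $\cO\equiv0$.
\end{lemma}

\begin{proof}
Test the momentum equation in \eqref{NS-eps} with $\xi(x/\ell)\mathbf c$, where $\mathbf c$ is a constant vector. Since $\|L(\xi(\cdot/\ell)\mathbf c)\|_{L^2}=O(\ell^{n/2-2})$ and $u\in L^2$, letting $\ell\to\infty$ gives $\int\rho_0v_t\,dx=0$. Together with \eqref{NS-Lag} and density, this proves \eqref{weak}.

In case (a), $\cO\equiv0$ by Lemma \ref{lem-vacuum}. In case (c), $\cO\equiv0$ because $v(t)\in H^1$. In case (b), test the momentum equation with $x\,\xi(x/\ell)$. As $n=2$, the field $L(x\,\xi(x/\ell))$ is bounded in $L^2$, and its support moves to infinity. Hence the viscous term tends to $0$, and
$$
\int\rho(u_t+\eps u\cdot\nabla u)\cdot x\,dx=2\int p\,dx .
$$
By \eqref{rho-p}, this says $\cO'=0$.
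\end{proof}

The first step of this proof, applied to \eqref{compat}, gives $\int\rho_0g\,dx=0$. Hence
\begin{equation}\label{compat-weak}
\int p_0\dv\phi\,dx-\fa(u_0,\phi)=\fm(g,\phi)\qquad\forall\phi\in\cH .
\end{equation}

\subsection{The linear problem}
For $0<T\le1$, let $\cX_T$ and $\cY_T$ be the spaces of vector fields $z$ and matrix fields $G$ which vanish at $t=0$ and have finite norms
$$
\|z\|_{\cX_T}=\|z_t\|_{L^2\cH}+\|\nabla^2z\|_{L^2L^4},\qquad
\|G\|_{\cY_T}=\|G_t\|_{L^2L^2}+\|\dv G\|_{L^2L^4}.
$$
Write $|g|_*=\|\sqrt{\rho_0}\,g\|_{L^2}+\|\rho_0g\|_{L^4}$. This is finite by \eqref{compat}.

Since $\rho_0$ has compact support, the form $\fm$ is compact on $\cH$. Hence $\cH$ has an orthonormal basis $\{\phi_j\}$ with
$$
\fm(\phi_i,\phi_j)=m_j\delta_{ij},\qquad\fa(\phi_i,\phi_j)=k_j\delta_{ij},\qquad m_j,k_j\ge0,\quad m_j+k_j=1 .
$$
Here $k_j=0$ exactly when $\phi_j$ is constant. The other $k_j$ have a positive lower bound, because the $m_j$ accumulate only at $0$. The numbers $g_j=\fm(g,\phi_j)$ vanish when $m_j=0$, and Bessel's inequality gives $\sum_{m_j>0}g_j^2/m_j\le\fm(g,g)$.

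\begin{lemma}\label{lem-linear}
For $G\in\cY_T$, the problem
$$
\fm(z_t,\phi)+\fa(z,\phi)=\fm(g,\phi)-\int G:\nabla\phi\,dx\qquad\forall\phi\in\cH
$$
has a unique solution $z=\mathcal S(g,G)\in\cX_T$. The map $\mathcal S$ is linear, and
$$\|z\|_{\cX_T}\le C_0(|g|_*+\|G\|_{\cY_T})$$
with $C_0$ independent of $T\le1$.
\end{lemma}

\begin{proof}
Let $f_j=-\int G:\nabla\phi_j\,dx$. Then $f_j(0)=0$ and $\sum|f_j'|^2\le C\|G_t\|_{L^2}^2$. The coefficients of $z$ are uniquely determined by
$$
m_jz_j'+k_jz_j=g_j+f_j,\qquad z_j(0)=0 .
$$
If $m_j=0$, then $z_j=f_j$. If $m_j>0$, then $y_j=z_j'$ solves $m_jy_j'+k_jy_j=f_j'$ with $m_jy_j(0)=g_j$. Multiplying by $e^{-2t}y_j$ and using $m_j+k_j=1$, we find
$$
\int_0^Te^{-2t}y_j^2\,dt\le\frac{g_j^2}{m_j}+\int_0^T|f_j'|^2dt .
$$
Summing over $j$ gives the bound for $\|z_t\|_{L^2\cH}$.

Next, $Lz=\rho_0(z_t-g)-\dv G$, and $\|\rho_0z_t\|_{L^4}\le C\|z_t\|_{\cH}$. Since $\nabla z\in L^2$, the Calder\'on--Zygmund estimate $\|\nabla^2z\|_{L^4}\le C\|Lz\|_{L^4}$ applies. This completes the proof.
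\end{proof}

The next lemma plays the role of Hopf's lemma in this section.

\begin{lemma}\label{lem-nonzero}
For $(\eps,s)=(0,1)$, the function $\cO$ does not vanish identically on any interval $(0,T)$.
\end{lemma}

\begin{proof}
Since $\cN_0=0$, \eqref{compat-weak} shows that $v=u_0+z$ with $z=\mathcal S(g,0)$. As $\int\rho_0g\,dx=0$, we have $g_j=0$ also when $k_j=0$. Therefore
$$
z(t)=\sum_{m_jk_j>0}\frac{g_j}{k_j}\big(1-e^{-k_jt/m_j}\big)\phi_j .
$$
This series defines a bounded holomorphic $\cH$-valued function in $\{\operatorname{Re}t>0\}$. Hence $\cO$ extends analytically to $(0,\infty)$, and it suffices to show that $\cO(t)\not\to0$ as $t\to\infty$.

As $t\to\infty$, $v(t)$ converges in $\cH$ to a field $\bar v$ satisfying
$$
\fa(\bar v,\phi)=\int p_0\dv\phi\,dx\quad\forall\phi\in\cH,\qquad\int\rho_0\bar v\,dx=\int\rho_0u_0\,dx .
$$
Thus $\bar v=\nu^{-1}\nabla\Delta^{-1}p_0+\mathbf c$ for a constant vector $\mathbf c$. In case (a),
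$$\cO(t)\to-\int\xi\dv\bar v\,dx=-\frac1\nu\int p_0\,dx<0 .$$
In case (b),
$$\cO(t)=\int\rho_0z(t)\cdot x\,dx-2t\int p_0\,dx\to-\infty .$$
In case (c), $\cO(t)\to\mathbf c$, and $\mathbf c\int\rho_0\,dx=\int\rho_0(u_0-\nu^{-1}\nabla\Delta^{-1}p_0)\,dx\ne0$.
\end{proof}

\subsection{Analyticity}
We now complexify the spaces. The forms $\fa,\fm$ and the expression $Q$ are extended as complex bilinear and quadratic forms.

\begin{proposition}\label{prop-analytic}
For each $\eps_0>0$ there are $T\in(0,1]$, $s_0\in(0,1/2)$ and $K_0>0$ such that the following hold for complex $|\eps|<\eps_0$ and $|s-1|<s_0$.
\begin{enumerate}[label=(\roman*)]
\item For every $T'\in(0,T]$, problem \eqref{weak} has exactly one solution $v=u_0+z$ with $\|z\|_{\cX_{T'}}\le K_0/2$. It satisfies $\|z\|_{\cX_{T'}}\le K_0/4$.
\item For each $t\in[0,T]$, the corresponding value $\cO(t;\eps,s)$ is holomorphic in $(\eps,s)$.
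\item For each $\eps$, the function $\cO(\cdot\,;\eps,1)$ is real analytic in $(0,T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{compat-weak} and Lemma \ref{lem-linear}, problem \eqref{weak} is the fixed point equation
\begin{equation}\label{fixed}
z=\mathcal F(z;\eps,s):=\mathcal S\big(sg,\ (s-1)\TT(\nabla z)+s\,\cN_{s\eps}[u_0+z]\big).
\end{equation}
Let $K_0=24C_0(|g|_*+1)$. Choose $s_0<1/2$ so small that $C_0s_0\|\TT(\nabla z)\|_{\cY_T}\le\frac1{12}\|z\|_{\cX_T}$ for all $z$ and all $T\le1$.

Let $\|z\|_{\cX_T}<K_0$ and $v=u_0+z$. Below, $C$ may depend on $K_0$ and $\eps_0$, but not on $T$. We have
$$
\|\nabla v\|_{L^\infty L^2}+\|\nabla v\|_{L^2W^{1,4}}+\|\nabla v_t\|_{L^2L^2}\le C .
$$
For $n=2,3$, the Gagliardo--Nirenberg inequality gives $\|f\|_{L^\infty}\le C\|f\|_{L^2}^{1/7}\|f\|_{W^{1,4}}^{6/7}$. By H\"older's inequality in time,
\begin{equation}\label{small}
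\|\nabla v\|_{L^2L^\infty}\le CT^{1/14}.
\end{equation}

Define $Y$ and $H$ by \eqref{def-Y}, with $s\eps$ in place of $\eps$. Then $\|Y\|_{L^\infty W^{1,4}}\le CT^{1/2}$. Since $W^{1,4}$ is a Banach algebra, for small $T$ the matrix $F^{-1}$ and the powers of $J$ are convergent power series in $Y$. Consequently
$$
\|H\|_{L^\infty W^{1,4}}\le C\|\nabla v\|_{L^2L^\infty}\|\nabla v\|_{L^2W^{1,4}}\le CT^{1/14}.
$$
By \eqref{def-N},
$$\cN:=\cN_{s\eps}[v]=B_1(Y)\nabla v+B_2(Y)p_0+B_3(Y)H,$$
where the $B_i$ are analytic near $0$, $B_1(0)=0$ and $B_2(0)=0$. Therefore $\cN|_{t=0}=0$ and $\|\cN\|_{L^2W^{1,4}}\le CT^{1/14}$. Since $|Y_t|\le C|\nabla v|$ and $|H_t|\le C|\nabla v|^2$, we also have
\begin{equation}\label{Nt}
|\cN_t|\le C\big(|Y||\nabla v_t|+|\nabla v|^2+(p_0+|H|)|\nabla v|\big).
\end{equation}
With \eqref{small}, this gives $\|\cN\|_{\cY_T}\le CT^{1/14}$. Hence, for $T$ small,
$$
\|\mathcal F(z;\eps,s)\|_{\cX_T}\le\frac{K_0}{12}+\frac{K_0}{12}+CT^{1/14}\le\frac{K_0}4 .
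$$
The same bound holds for every $T'\le T$.

The map $\mathcal F$ is composed of bounded multilinear maps and convergent power series, so it is holomorphic in $(z,\eps,s)$. By Cauchy's estimate, $\|D_z\mathcal F\|\le1/2$ on the ball $\|z\|\le K_0/2$. Thus $\mathcal F$ is a contraction of this ball, which proves (i). The fixed point is a uniform limit of holomorphic iterates, hence holomorphic in $(\eps,s)$. In view of \eqref{def-O}, this proves (ii).

For real $s\in(1-s_0,1)$, the field $z(x,st;\eps,1)$ solves \eqref{fixed} with the parameters $(\eps,s)$. Its $\cX_T$ norm is at most $s^{-1/2}K_0/4\le K_0/2$. By uniqueness,
$$
\cO(st;\eps,1)=\cO(t;\eps,s),\qquad0\le t\le T .
$$
Given $t_1\in(0,T)$, choose $t\in(t_1,T]$ with $t_1/t>1-s_0$. For $t'$ near $t_1$ we get $\cO(t';\eps,1)=\cO(t;\eps,t'/t)$, which is analytic in $t'$ by (ii). This proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm-dil}}
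\begin{proof}[Proof of Theorem \ref{thm-dil}]
Apply Proposition \ref{prop-analytic} with $\eps_0=2R_0^2$. By Lemma \ref{lem-nonzero}, there is $t_0\in(0,T)$ with $\cO(t_0;0,1)\ne0$. The function $\eps\mapsto\cO(t_0;\eps,1)$ is holomorphic in $\{|\eps|<2R_0^2\}$. It therefore has finitely many zeros in $[0,R_0^2]$.

Suppose that, for some $R\le R_0$, the data \eqref{dilation} admit a regular solution on a time interval, however short. Let $\eps=R^2$, and let $v$ be the Lagrangian velocity of \eqref{rescale}. By Lemma \ref{lem-constraint}, $v$ solves \eqref{weak} with $s=1$, and its function $\cO$ vanishes. Moreover $\|v-u_0\|_{\cX_{T'}}\to0$ as $T'\to0$. By Proposition \ref{prop-analytic}(i), $v$ coincides for small times with the solution constructed there.

Thus $\cO(t;\eps,1)=0$ for small $t$. By Proposition \ref{prop-analytic}(iii), the same holds for all $t\in(0,T)$, and in particular for $t=t_0$. So $R^2$ is one of the finitely many zeros found above.
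\end{proof}

\section{Proof of Theorem \ref{thm-exist}}\label{sect-proof-3}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
Part (i) of Proposition \ref{prop-analytic} uses only \eqref{compat}. Apply it with $\eps_0=2$ and $\eps=s=1$. It gives a real solution $v=u_0+z$, and we may assume that $|Y|\le1/2$. The map $z(x,t)\mapsto-z(-x,t)$ preserves both \eqref{fixed} and the norm of $\cX_T$. By uniqueness $z$ is odd. Hence $z_t(\infty,t)=0$, that is, $z_t\in L^2L^6$. The main point is to show that $z_t\in L^2L^2$.

Let $\cN=\cN_1[v]$. Here $H=0$, and $Y,\nabla v\in L^\infty L^2$. So \eqref{Nt} gives $\cN_t\in L^2(0,T;L^1\cap L^2)$. Define $q\in L^2(0,T;\cH')$ by
$$
\langle q,\phi\rangle=-\fa(z_t,\phi)-\int\cN_t:\nabla\phi\,dx ,
$$
so that $Lz_t=q-\dv\cN_t$. By \eqref{weak}, $\langle q,\phi\rangle=\frac{d}{dt}\fm(z_t,\phi)$. Thus $q$ annihilates the fields which vanish on $\supp\rho_0$. By its definition, it also annihilates the constant fields.

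Consequently, the Fourier transform of $q$ is given componentwise by
$$\hat q(\omega,t)=\big\langle q(t),\ \xi(x)(e^{-ix\cdot\omega}-1)\big\rangle ,$$
and $|\hat q(\omega,t)|\le C|\omega|\,\|q(t)\|_{\cH'}$ for $|\omega|\le1$. Since $z_t\in L^6$ and $\nabla z_t\in L^2$, the Fourier transform of $z_t$ is a function. Inverting the symbol of $L$, we obtain
$$
|\widehat{z_t}(\omega,t)|\le\frac{C}{|\omega|}\big(\|q(t)\|_{\cH'}+\|\cN_t(t)\|_{L^1}\big),\qquad|\omega|\le1 .
$$
The function $|\omega|^{-1}$ is square integrable near the origin of $\R^3$. The frequencies $|\omega|\ge1$ are controlled by $\nabla z_t\in L^2L^2$. Therefore $z_t\in L^2H^1$, and $v$ belongs to the class \eqref{class}.

Since $|Y|\le1/2$, the map $\eta=x+\int_0^tv\,dt'$ is a bi-Lipschitz $C^1$ diffeomorphism of $\R^3$, and $\nabla^2\eta\in L^\infty L^4$. Define
$$
(\rho,u,p)=(\rho_0J^{-1},\ v,\ p_0J^{-\gamma})\circ\eta^{-1}.
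$$
Reversing the change of variables of Section \ref{sect-proof-1} shows that $u$ satisfies \eqref{class}, and that $(\rho,u,p)$ solves \eqref{NS} and \eqref{initial}. The functions $\rho$ and $p$ are continuous, and \eqref{state} is inherited from the data. Hence $(\rho,u,p)$ is a regular solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon} S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{Angenent} S.~B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{CJ} Y.~Cho and B.~J. Jin, \emph{Blow-up of viscous heat-conducting compressible flows}, J. Math. Anal. Appl. \textbf{320} (2006), 819--826.

\bibitem{CK1} Y.~Cho and H.~Kim, \emph{Existence results for viscous polytropic fluids with vacuum}, J. Differential Equations \textbf{228} (2006), 377--411.

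\bibitem{CK2} Y.~Cho and H.~Kim, \emph{On classical solutions of the compressible Navier--Stokes equations with nonnegative initial densities}, Manuscripta Math. \textbf{120} (2006), 91--129.

\bibitem{Danchin} R.~Danchin, \emph{A Lagrangian approach for the compressible Navier--Stokes equations}, Ann. Inst. Fourier \textbf{64} (2014), 753--791.

\bibitem{EH} C.~J. Earle and R.~S. Hamilton, \emph{A fixed point theorem for holomorphic mappings}, Proc. Sympos. Pure Math. \textbf{16}, Amer. Math. Soc., 1970, 61--65.

\bibitem{HT} D.~Hoff and E.~Tsyganov, \emph{Time analyticity and backward uniqueness of weak solutions of the Navier--Stokes equations of multidimensional compressible flow}, J. Differential Equations \textbf{245} (2008), 3068--3094.

\bibitem{HLX} X.~Huang, J.~Li and Z.~Xin, \emph{Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{65} (2012), 549--585.

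\bibitem{Ikehata} M.~Ikehata, \emph{Extracting discontinuity in a heat conductive body. One-space dimensional case}, Appl. Anal. \textbf{86} (2007), 963--1005.

\bibitem{LWX} H.-L. Li, Y.~Wang and Z.~Xin, \emph{Non-existence of classical solutions with finite energy to the Cauchy problem of the compressible Navier--Stokes equations}, Arch. Ration. Mech. Anal. \textbf{232} (2019), 557--590.

\bibitem{LWZ} H.-L. Li, Y.~Wang and Y.~Zhang, \emph{Non-existence of classical solutions to a two-phase flow model with vacuum}, arXiv:2402.02531.

\bibitem{LX1} J.~Li and Z.~Xin, \emph{Entropy bounded solutions to the one-dimensional compressible Navier--Stokes equations with zero heat conduction and far field vacuum}, Adv. Math. \textbf{361} (2020), 106923.

\bibitem{LX2} J.~Li and Z.~Xin, \emph{Propagation of uniform boundedness of entropy and inhomogeneous regularities for viscous and heat conductive gases with far field vacuum in three dimensions}, arXiv:2111.14057.

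\bibitem{LX3} J.~Li and Z.~Xin, \emph{Instantaneous unboundedness of the entropy and uniform positivity of the temperature for the compressible Navier--Stokes equations with fast decay density}, arXiv:2301.00627.

\bibitem{LY} X.~Liu and Y.~Yuan, \emph{Immediate blowup of entropy-bounded classical solutions to the vacuum free boundary problem of non-isentropic compressible Navier--Stokes equations}, arXiv:2204.08630.

\bibitem{LuoXin} Z.~Luo and Z.~Xin, \emph{Global well-posedness and blowup behavior of classical solutions with large oscillations and vacuum to the two-dimensional isentropic compressible Navier--Stokes equations}; see the account in \cite[Section 1]{XY}.

\bibitem{MN} A.~Matsumura and T.~Nishida, \emph{The initial value problem for the equations of motion of viscous and heat-conductive gases}, J. Math. Kyoto Univ. \textbf{20} (1980), 67--104.

\bibitem{Nash} J.~Nash, \emph{Le probl\`eme de Cauchy pour les \'equations diff\'erentielles d'un fluide g\'en\'eral}, Bull. Soc. Math. France \textbf{90} (1962), 487--497.

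\bibitem{Roz} O.~Rozanova, \emph{Blow-up of smooth highly decreasing at infinity solutions to the compressible Navier--Stokes equations}, J. Differential Equations \textbf{245} (2008), 1762--1774.

\bibitem{Xin} Z.~Xin, \emph{Blowup of smooth solutions to the compressible Navier--Stokes equation with compact density}, Comm. Pure Appl. Math. \textbf{51} (1998), 229--240.

\bibitem{XY} Z.~Xin and W.~Yan, \emph{On blowup of classical solutions to the compressible Navier--Stokes equations}, Comm. Math. Phys. \textbf{321} (2013), 529--541.

\end{thebibliography}

\end{document}
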